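\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}_d}
\newcommand{\Ball}{\mathbb{B}_d}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\UT}{UT}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
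\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\numberwithin{equation}{section}

\title[Spheres and growth in horospherical groups]{Regularity of spheres and sharp growth asymptotics in unitriangular and horospherical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F18, 53C17, 22E25, 28A75}
\keywords{Growth of nilpotent groups, sub-Finsler geometry, Carnot groups, rectifiability, abnormal geodesic, parabolic subalgebra}

\begin{document}

\begin{abstract}
A folklore conjecture predicts that the ball of radius $n$ in a finitely generated nilpotent group has $cn^Q+O(n^{Q-1})$ elements. Stoll proved it in step two. We prove it, for every finite generating set, for the groups $\UT_m(\Z)$ and for all lattices in unipotent radicals of parabolic subgroups of semisimple Lie groups. In the corresponding Carnot groups we also prove the conjecture of Breuillard and Le Donne that sub-Finsler spheres are rectifiable with finite Euclidean area.
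The first part of the paper applies to every nilpotent group. We bound the difference between the word metric and its limit metric by the reciprocal of the minimal stretching of the End-point map. In the second part we show that this reciprocal is integrable for the groups above, by locating the poles of the classical $r$-matrix along the Bruhat decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The shape of spheres in a Carnot group controls the fine asymptotics of the nilpotent groups that have it as asymptotic cone.
Let $\Gamma$ be an infinite nilpotent group with a finite symmetric generating set $S$. Denote by $|\cdot|_S$ the word length and by $B_S(n)$ the ball of radius $n$. Pansu \cite{Pansu} proved that the asymptotic cone of $\Gamma$ is a Carnot group $G$ with a sub-Finsler distance $d$, and that $\#B_S(n)\sim c_Sn^Q$, where $Q$ is the homogeneous dimension of $G$. We write $d_0:=d(0,\cdot)$ and $\Sph:=\{d_0=1\}$.

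Breuillard and Le Donne \cite{BLD} discuss two conjectures that refine this picture. The first, which they describe as folklore, is the estimate
\begin{equation}\label{eq:growth}
\#B_S(n)=c_Sn^Q+O(n^{Q-1}).
\end{equation}
The second is that $\Sph$ is rectifiable, with finite area, in the Euclidean sense.

Stoll \cite{Stoll} proved \eqref{eq:growth} in step two. In step $s\ge3$, the error term $O(n^{Q-2/(3s)})$ was obtained in \cite{BLD} and improved to $O(n^{Q-1/s})$ by Gianella \cite{Gianella}. As for spheres, Le Donne and Nicolussi Golo \cite{LDNG} showed that $\Sph$ is a Lipschitz graph near each point that is reached only by regular geodesics. They also remarked that singular geodesics exist in every Carnot group of step at least three, and gave examples of spheres with cusps. Le Donne and Nalon \cite{LDN} proved the second conjecture for free Carnot groups of step two.

In this paper we prove both conjectures for a class of groups of unbounded step and derived length. We say that a Carnot group is of \emph{parabolic type} if the complexification of its Lie algebra is isomorphic to the nilradical of a parabolic subalgebra of a complex semisimple Lie algebra. The main examples are the horospherical groups, that is, the unipotent radicals of parabolic subgroups of real semisimple Lie groups. Among them is the group $\UT_m(\R)$ of upper unitriangular matrices.

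\begin{Teo}\label{thm:growth}
Let $\Gamma$ be a finitely generated nilpotent group whose asymptotic cone is of parabolic type. Then \eqref{eq:growth} holds for every finite symmetric generating set $S$. In particular, it holds for $\UT_m(\Z)$, for all $m\geq2$, and for every lattice in a horospherical group.
\end{Teo}

\begin{Teo}\label{thm:spheres}
Let $G$ be a Carnot group of parabolic type and of dimension $D$, with any sub-Finsler distance $d$. Then the Euclidean $\eps$-neighborhood of $\Sph$ has volume $O(\eps)$ as $\eps\to0$, and the Euclidean Hausdorff measure $\mathcal H^{D-1}(\Sph)$ is finite. Outside a closed $\mathcal H^{D-1}$-null set, $\Sph$ is locally a Lipschitz graph.
\end{Teo}

The exponent in \eqref{eq:growth} cannot be lowered, already for $\Gamma=\Z$. Stoll's proof of \eqref{eq:growth} compares the word metric, up to a bounded error, with a left-invariant metric on the Malcev completion. This comparison fails in the Engel group, which is of parabolic type, by a result of Bodart \cite{Bodart}. We use instead a comparison whose error depends on the direction, and we show that the error is integrable.
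\medskip

The comparison is valid in all nilpotent groups. For a horizontal curve $\gamma$ starting at $0$, let $\End(\gamma)$ be its end-point and let $\tau(\gamma)$ be the minimal stretching of the differential of the End-point map at $\gamma$, see Definition~\ref{def:tau}. The curve is singular exactly when $\tau(\gamma)=0$. For $\eta>0$, we call $\gamma$ an \emph{$\eta$-geodesic} if its length is at most $d_0(\End(\gamma))+\eta$. We set
\begin{equation}\label{eq:taueta}
\tau_\eta(x):=\inf\{\tau(\gamma)+|x-\End(\gamma)| : \gamma\text{ is an $\eta$-geodesic}\},
\end{equation}
where $|\cdot|$ is a Euclidean norm in exponential coordinates. When $\Gamma$ is torsion-free, we view it as a subset of $G$ in the usual way, see Section~\ref{sec:lattices}. For $g\ne0$ we denote by $\hat g$ the point of $\Sph$ on the dilation orbit of $g$.

\begin{Teo}\label{thm:word}
Let $\Gamma$ be any torsion-free nilpotent group with a finite symmetric generating set $S$, and let $\eta>0$. There is $C>0$ such that
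\[
\bigl|\,|g|_S-d_0(g)\bigr|\le \frac{C}{\tau_\eta(\hat g)}\qquad\text{for all }g\in\Gamma\setminus\{0\}.
\]
In particular, if all geodesics from $0$ to $p\in\Sph$ are regular, then $|g|_S-d_0(g)$ stays bounded as long as $\hat g$ lies in a suitable neighborhood of $p$.
\end{Teo}

Hence the hypothesis that excludes cusps in \cite{LDNG} also gives the best possible rate of convergence to the asymptotic cone. For earlier bounded-distance theorems see Burago \cite{Burago} for abelian groups, Krat \cite{Krat} for the Heisenberg group, and Tashiro \cite{Tashiro} for non-singular groups. The proof of Theorem~\ref{thm:word} needs no description of the geodesics.

We say that $(G,d)$ has the \emph{integral Sard property} if $1/\tau_\eta\in L^1_\loc(G)$ for some $\eta>0$. Theorems~\ref{thm:growth} and~\ref{thm:spheres} follow from the next two results.

\begin{Teo}\label{thm:criterion}
Suppose that $(G,d)$ has the integral Sard property.
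\begin{enumerate}
\item[(i)] The conclusions of Theorem~\ref{thm:spheres} hold for $(G,d)$.
\item[(ii)] If $(G,d)$ is the asymptotic cone of $(\Gamma,S)$, then \eqref{eq:growth} holds. If moreover $\Gamma$ is torsion-free, then
\begin{equation}\label{eq:mean}
\sup_{n\ge1}\frac1{\#B_S(n)}\sum_{g\in B_S(n)}\bigl|\,|g|_S-d_0(g)\bigr|<\infty .
\end{equation}
\end{enumerate}
\end{Teo}

\begin{Teo}\label{thm:parabolic}
Every sub-Finsler Carnot group of parabolic type has the integral Sard property.
\end{Teo}

Theorem~\ref{thm:parabolic} starts from an idea of Le Donne, Montgomery, Ottazzi, Pansu and Vittone \cite{LMOPV}. They used contact vector fields to show that, in Iwasawa groups, the end-points of singular curves lie in a proper algebraic subset. Integrability requires more, because $\tau$ may vanish to high order along that subset. We bound $\tau$ from below by a power of a matrix coefficient of the semisimple group. A first estimate gives exactly the critical exponent, for which the integral diverges, and a weight computation gives a strict improvement. The strategy of integrating a local Lipschitz constant to bound the area of a sphere comes from \cite{LDN}.

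We do not settle the two conjectures for arbitrary nilpotent groups.
\medskip

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:spheres} we prove part (i) of Theorem~\ref{thm:criterion}. Section~\ref{sec:words} deals with word metrics and contains the proofs of Theorem~\ref{thm:word} and of part (ii). Theorem~\ref{thm:parabolic} is proved in Section~\ref{sec:parabolic}. In Section~\ref{sec:examples} we give examples, and we apply Theorem~\ref{thm:criterion} also to the nilpotent groups $\Z^r\rtimes\Z$.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$, may depend on the group, the norms, the generating set, $\eta$, and on prescribed compact sets and bounds on lengths. They never depend on the scale $\eps$.

\subsection{Carnot groups}
We identify a Carnot group $G$ with its stratified Lie algebra $\g=V_1\oplus\dots\oplus V_s$ through the exponential map. Put $D:=\dim\g$, $Q:=\sum_j j\dim V_j$, $\g^j:=V_j\oplus\dots\oplus V_s$ and $\g^{s+1}:=\{0\}$. Let $\pi:\g\to V_1$ be the projection and let $\delta_t$ be the dilation, equal to $t^j$ on $V_j$. We fix a Euclidean norm $|\cdot|$ for which the layers are orthogonal, and denote by $\vol$ the Lebesgue measure.

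A \emph{horizontal curve} is a Lipschitz curve $\gamma:[0,T]\to G$ with $\gamma(0)=0$ and $\gamma'=\mathrm dL_\gamma(u)$, where the \emph{control} $u$ takes values in $V_1$. We put $\End(\gamma):=\gamma(T)$. A norm $\|\cdot\|$ on $V_1$ defines the length $\ell(\gamma):=\int\|u\|\dd t$ and the sub-Finsler distance $d$. Geodesics exist, $d_0$ is continuous and proper, and $d_0\circ\delta_t=t\,d_0$. Let $\Ball:=\{d_0\le1\}$. In the polar coordinates $x=\delta_tp$ we have $\mathrm d\vol=t^{Q-1}\dd t\dd\sigma(p)$ for a finite measure $\sigma$ on $\Sph$.

\begin{Lem}\label{lem:stable}
If $\gamma,\tilde\gamma:[0,T]\to G$ are horizontal curves of length at most $A$, then $\sup|\gamma-\tilde\gamma|\le C\sup|\pi\gamma-\pi\tilde\gamma|$.
\end{Lem}
\begin{proof}
The component of $\gamma$ in $V_j$ is $\int P_j(\gamma)\dd(\pi\gamma)$, where $P_j$ is a matrix of polynomials in the layers below $V_j$. The difference of the two components is
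\[
\int\bigl(P_j(\gamma)-P_j(\tilde\gamma)\bigr)\dd(\pi\gamma)+\int P_j(\tilde\gamma)\dd(\pi\gamma-\pi\tilde\gamma).
\]
Integrate the second term by parts and use induction on $j$.
\end{proof}

\subsection{The minimal stretching}
After a right translation, the differential of the End-point map at $\gamma$ is $v\mapsto\int\Ad_{\gamma(t)}v(t)\dd t$. Its image is the span of the spaces $\Ad_{\gamma(t)}V_1$, see \cite[Section~2.1]{LMOPV}. The curve is \emph{regular} if this span is $\g$, and \emph{singular} otherwise. The following is the minimal stretching of \cite{LDNG}, computed for the $L^1$ norm on controls.

\begin{Def}[Minimal stretching of a curve]\label{def:tau}
For a horizontal curve $\gamma:[0,T]\to G$ we set
\[
\tau(\gamma):=\min_{\lambda\in\g^*,\,|\lambda|=1}\ \max\{|\lambda(\Ad_{\gamma(t)}X)|:t\in[0,T],\ X\in V_1,\ |X|\le1\}.
\]
\end{Def}

By convex duality, $\tau(\gamma)$ is the radius of the largest ball centered at $0$ in the convex hull of the vectors $\Ad_{\gamma(t)}X$ with $X\in V_1$, $|X|\le1$. Taking $\lambda$ that vanishes on $\g^2$, we see that $\tau(\gamma)\le1$. The function $\tau_\eta$ of \eqref{eq:taueta} therefore takes values in $[0,1]$. It is $1$-Lipschitz for the Euclidean distance, and non-increasing in $\eta$.

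The dilation $\delta_t$ maps $\eta$-geodesics to $t\eta$-geodesics, and $\Ad_{\delta_tx}X=t^{-1}\delta_t\Ad_xX$ for $X\in V_1$. Hence
\begin{equation}\label{eq:dil}
\tau_{2\eta}(\delta_tx)\le C\tau_\eta(x)\qquad\text{for }x\in G,\ t\in[\tfrac12,2].
\end{equation}

\begin{Rem}\label{rem:regular}
If all geodesics from $0$ to $p$ are regular, then $\tau_\eta(p)>0$ for some $\eta>0$. Otherwise there are $\frac1k$-geodesics $\gamma_k$ with $\End(\gamma_k)\to p$ and $\tau(\gamma_k)\to0$. Parametrize them on $[0,1]$ with constant speed. A subsequence converges uniformly to a geodesic $\gamma$ from $0$ to $p$. Since $\tau$ is continuous under uniform convergence, $\gamma$ is singular.
\end{Rem}

\subsection{Lattices and their asymptotic cones}\label{sec:lattices}
A torsion-free finitely generated nilpotent group $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group $N$. We identify $N$ with its Lie algebra, and we call $\g$ the underlying vector space. Choose a decomposition $\g=\bigoplus V_j$ such that the spaces $\g^j$ form the lower central series. For $\eps\in(0,1]$ put
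\[
x*_\eps y:=\delta_\eps(\delta_{1/\eps}x\cdot\delta_{1/\eps}y),
\]
where the dot is the product of $N$. By the Baker--Campbell--Hausdorff formula this is a polynomial in $(\eps,x,y)$. Its value $*_0$ at $\eps=0$ is the product of the Carnot group $G$. The symbol $\Ad$ refers to $G$.

For each of these group laws the inverse of $x$ is $-x$, the subgroup $\g^j$ is normal, and $\g^j/\g^{j+1}$ is central in $\g/\g^{j+1}$, with vector addition as group law. For $x,y$ in a bounded set,
\begin{equation}\label{eq:BCH}
\begin{gathered}
x*_\eps y=x+y+O(|x||y|),\qquad x*_\eps y=x*_0y+O(\eps|y|),\\
x*_\eps y*_\eps(-x)=\Ad_xy+O(\eps|y|).
\end{gathered}
\end{equation}
The $V_j$-components of the elements of $\Gamma\cap\g^j$ form a lattice in $V_j$, see \cite[Chapter~II]{Rag}.

We may assume $0\in S$. The limit distance $d$ on $G$ is given by the norm on $V_1$ whose unit ball is the convex hull of $\pi(S)$. We use the classical coarse comparison, see \cite{Pansu,Breuillard},
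\begin{equation}\label{eq:coarse}
C^{-1}|g|_S\le d_0(g)\le C|g|_S\qquad\text{for }g\in\Gamma .
\end{equation}

If $\Gamma$ has torsion, its torsion elements form a finite normal subgroup $\Theta$, and $\Gamma$ has the same asymptotic cone as $\Gamma/\Theta$. Let $\bar S$ be the image of $S$ in the quotient and $k:=\max_{g\in\Theta}|g|_S$. Then
\[
\#\Theta\cdot\#B_{\bar S}(n-k)\le\#B_S(n)\le\#\Theta\cdot\#B_{\bar S}(n).
\]
So it is enough to prove \eqref{eq:growth} for torsion-free groups.

\section{Regularity of sub-Finsler spheres}\label{sec:spheres}

In this section $(G,d)$ is any sub-Finsler Carnot group.

\subsection{A pointwise Lipschitz estimate}
We begin with a quantitative form of the regularity theorem of \cite{LDNG}.

\begin{Prop}\label{prop:lip}
For every $\eta>0$ and every compact set $K\subset G$ there is $C$ such that
\[
\tau_\eta(x)\,|d_0(x)-d_0(y)|\le C|x-y|\qquad\text{for all }x,y\in K.
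\]
\end{Prop}
\begin{proof}
Put $\mu:=\tau_\eta(x)/2$. Since $d_0$ is bounded on $K$, we may assume $0<|x-y|\le c_0\mu$, with $c_0$ a small constant. Then $\tau_\eta(x)$ and $\tau_\eta(y)$ are comparable, so by symmetry it suffices to prove $d_0(y)\le d_0(x)+C|x-y|/\mu$.

Let $v:=yx^{-1}$, so that $|v|\le C|x-y|$, and let $k$ be a large integer. Suppose that $\gamma$ has bounded length and $\tau(\gamma)\ge\mu$. By Carath\'eodory's theorem,
\[
\frac vk=\sum_{l=0}^D\Ad_{\gamma(t_l)}X_l,\qquad t_0\le\dots\le t_D,\quad X_l\in V_1,\quad \sum_l|X_l|\le\frac{|v|}{k\mu}.
\]
Insert in $\gamma$, at each time $t_l$, the horizontal segment with increment $X_l$. The length increases by at most $C|v|/(k\mu)$. The end-point is multiplied on the left by the ordered product of the elements $\Ad_{\gamma(t_l)}X_l$, which is $v/k+O(k^{-2})$.

Start from a geodesic $\gamma_0$ to $x$ and repeat this operation. After $i\le k$ steps we have a curve $\gamma_i$ with
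\[
\End(\gamma_i)=(iv/k)\cdot x+O(1/k),\qquad \ell(\gamma_i)\le d_0(x)+C|v|/\mu .
\]
If $c_0$ is small and $k$ is large, then $|\End(\gamma_i)-x|\le\mu$, and $\gamma_i$ is an $\eta$-geodesic by the local uniform continuity of $d_0$. By \eqref{eq:taueta} we get $\tau(\gamma_i)\ge\mu$, so the construction can be continued up to $i=k$. Since $\End(\gamma_k)\to y$ as $k\to\infty$, the claim follows.
\end{proof}

\subsection{The sphere has finite area}

\begin{Lem}\label{lem:layer}
Suppose $1/\tau_{4\eta}\in L^1_\loc(G)$ and let $K$ be compact. Then
\[
\vol\{x\in K:\tau_\eta(x)\,|d_0(x)-1|\le\eps\}\le C\eps\qquad\text{for all }\eps>0.
\]
\end{Lem}
\begin{proof}
The part of the set where $|d_0-1|\ge\frac12$ is contained in $K\cap\{\tau_\eta\le2\eps\}$. Its volume is $O(\eps)$ by Chebyshev's inequality.

For $p\in\Sph$ put $f(p):=1/\tau_{2\eta}(p)$. By \eqref{eq:dil}, for $t\in[\frac12,2]$,
\[
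\frac c{\tau_\eta(\delta_tp)}\le f(p)\le\frac C{\tau_{4\eta}(\delta_tp)} .
\]
The second inequality gives $f\in L^1(\sigma)$. By the first, the rest of the set consists of points $\delta_tp$ with $|t-1|\le\min\{\frac12,C\eps f(p)\}$. In polar coordinates, its volume is at most $C\eps\int f\dd\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i)]
Choose $\eta$ with $1/\tau_{4\eta}\in L^1_\loc$. If $x$ has Euclidean distance at most $\eps\le1$ from $\Sph$, Proposition~\ref{prop:lip} gives $\tau_\eta(x)|d_0(x)-1|\le C\eps$. By Lemma~\ref{lem:layer}, the $\eps$-neighborhood of $\Sph$ has volume $O(\eps)$. So $\Sph$ is covered by $O(\eps^{1-D})$ balls of radius $\eps$, and $\mathcal H^{D-1}(\Sph)<\infty$.

The $\eps$-neighborhood of the closed set $Z:=\Sph\cap\{\tau_\eta=0\}$ lies in a fixed compact set and in $\{\tau_\eta\le\eps\}$. Since $1/\tau_\eta$ is locally integrable, its volume is $o(\eps)$. Thus $\mathcal H^{D-1}(Z)=0$. Near each point of $\Sph\setminus Z$ the function $d_0$ is Lipschitz by Proposition~\ref{prop:lip}. There the sphere is a Lipschitz graph in the direction of the dilations, see \cite[Section~4.1]{LDNG}.
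\end{proof}

\section{Word metrics}\label{sec:words}

In this section $\Gamma$, $S$ and $(G,d)$ are as in Section~\ref{sec:lattices}, with $\Gamma$ torsion-free. We prove the following form of Theorem~\ref{thm:word}.

\begin{Teo}\label{thm:word2}
For every $\eta>0$ and every compact set $K\subset G$ there is $C$ such that, for all $\eps\in(0,1]$ and $g\in\Gamma$ with $\delta_\eps g\in K$,
\[
\tau_\eta(\delta_\eps g)\,\bigl|\,|g|_S-d_0(g)\bigr|\le C .
\]
\end{Teo}

Theorem~\ref{thm:word} follows by taking $K=\Sph$ and $\eps=1/d_0(g)$, since only finitely many $g$ have $d_0(g)<1$. Its last assertion follows from Remark~\ref{rem:regular} and the continuity of $\tau_\eta$.

The proof of Theorem~\ref{thm:word2} is in Section~\ref{sec:proofword}. We first approximate a geodesic by a word, with an error of Euclidean size $\eps$. Then we push the error down the lower central series by inserting letters.

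\subsection{Words and curves}
Fix $\eps\in(0,1]$. For a word $w=s_1\dots s_k$ in $S$, we write $|w|:=k$ and $[w]:=\delta_\eps(s_1\cdots s_k)$. Let $w_i$ be the prefix of length $i$. Let $\gamma_w:[0,k\eps]\to G$ be the horizontal curve with control $\pi(s_i)$ on $((i-1)\eps,i\eps)$. Then $\ell(\gamma_w)\le\eps|w|$.

\begin{Lem}\label{lem:euler}
Let $A>0$.
\begin{enumerate}
\item[(a)] If $\eps|w|\le A$, then $|[w_i]-\gamma_w(i\eps)|\le C\eps$ for all $i\le|w|$.
\item[(b)] If $d_0(x)\le A$, there is a word $w$ with $\eps|w|\le d_0(x)+\eps$ and $|[w]-x|\le C\eps$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The points $x_i:=[w_i]$ are bounded by \eqref{eq:coarse}, and so are the points $y_i:=\gamma_w(i\eps)$. Since $\delta_\eps s_i=\eps\pi(s_i)+O(\eps^2)$, formula \eqref{eq:BCH} gives
\[
x_i=x_{i-1}*_0\eps\pi(s_i)+O(\eps^2),\qquad y_i=y_{i-1}*_0\eps\pi(s_i).
\]
Hence $|x_i-y_i|\le(1+C\eps)|x_{i-1}-y_{i-1}|+C\eps^2$. There are at most $A/\eps$ steps, so (a) follows.

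(b) Let $k:=\lceil d_0(x)/\eps\rceil$. Let $\gamma$ be a unit-speed geodesic to $x$, extended by a constant to $[0,k\eps]$. The mean of its control on the $i$-th interval of length $\eps$ is a convex combination $\sum_{a\in S}p_i(a)\pi(a)$. We choose the letters $s_i$ inductively, keeping track of
\[
r_i(a):=\sum_{l\le i}p_l(a)-\#\{l\le i:s_l=a\}.
\]
The numbers $r_{i-1}(a)+p_i(a)$ have sum $1$. Let $s_i$ be a letter for which this number is positive. By induction $r_i(a)>-1$ for all $a$. Since $\sum_ar_i(a)=0$, we have $|r_i(a)|\le\#S$. Therefore $\sup|\pi\gamma_w-\pi\gamma|\le C\eps$. We conclude by Lemma~\ref{lem:stable} and part (a).
\end{proof}

\subsection{Correcting a word with boundedly many letters}
A letter cannot be inserted with a fractional weight, so we have to replace convex combinations by sums of bounded length. We use a theorem of Stromquist and Woodall \cite{SW}: given $m$ non-atomic probability measures on an interval and $\theta\in[0,1]$, there is a union of at most $m$ subintervals that has measure $\theta$ for each of them. It plays here the role of the curve-cutting lemma in \cite{Burago}.

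\begin{Lem}\label{lem:sums}
Let $1\le j<s$, let $\mathcal Y$ be a finite spanning subset of $V_j$, and let $A>0$. There is $c>0$ with the following property. If $\ell(\gamma)\le A$, then every $v\in\g^{j+1}$ with $|v|\le c\tau(\gamma)$ is a sum of at most $2D(D+1)$ vectors of the form
\begin{equation}\label{eq:incr}
\Ad_{\gamma(t)}Y-\Ad_{\gamma(t')}Y,\qquad Y\in\mathcal Y .
\end{equation}
\end{Lem}
\begin{proof}
The vectors \eqref{eq:incr} form a compact symmetric set $E\subset\g^{j+1}$. Let $\lambda\in\g^*$ be a unit covector that vanishes on $V_1\oplus\dots\oplus V_j$, and put $m:=\max_E\lambda$. Taking $t'=0$, we get
\[
|\lambda(\Ad_{\gamma(t)}Y)|\le Cm|Y|\qquad\text{for all $t$ and all }Y\in V_j.
\]
If $Y\in V_i$ with $i<j$ and $u$ is the control of $\gamma$, then
\[
\lambda(\Ad_{\gamma(t)}Y)=\int_0^t\lambda(\Ad_{\gamma(r)}[u(r),Y])\dd r .
\]
By descending induction, the same bound holds for $Y\in V_1$. Thus $\tau(\gamma)\le Cm$. By duality, the convex hull of $E$ contains the ball of radius $c\tau(\gamma)$ of $\g^{j+1}$.

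By Carath\'eodory's theorem, $v$ is a sum of at most $D+1$ vectors $\theta\,(f(t)-f(t'))$, where $\theta\in[0,1]$ and $f=\Ad_{\gamma(\cdot)}Y$ for some $Y\in\mathcal Y$. The path $f$ is Lipschitz. On the interval between $t'$ and $t$, apply the Stromquist--Woodall theorem to the positive and negative variations of the $D$ coordinates of $f$, after normalizing those that are non-zero. It expresses $\theta\,(f(t)-f(t'))$ as a sum of at most $2D$ increments of $f$.
\end{proof}

\begin{Lem}\label{lem:insert}
Let $1\le j<s$ and $A>0$. There are $c_1,C_1>0$ with the following property. Suppose that $\eps|w|\le A$, and let $v\in\g^{j+1}$ satisfy $|v|\le c_1\tau(\gamma_w)\eps^j$. Then there are a word $w'$ and $z\in\g^{j+1}$ such that
\[
|w'|\le|w|+C_1,\qquad [w']=z*_\eps[w],\qquad |z-v|\le C_1\eps^{j+1}.
\]
\end{Lem}
\begin{proof}
Fix finitely many elements of $\Gamma\cap\g^j$ whose $V_j$-components form a spanning set $\mathcal Y$. Call $h_Y$ the element with component $Y$, and fix a word for it. Apply Lemma~\ref{lem:sums} to $\gamma_w$ and $\eps^{-j}v$. For each term \eqref{eq:incr} of the resulting sum, insert $h_Y$ after the prefix of $w$ of length $\lfloor t/\eps\rfloor$, and insert $h_Y^{-1}$ after the prefix of length $\lfloor t'/\eps\rfloor$. Let $w'$ be the new word.

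Then $[w']=z*_\eps[w]$, where $z$ is the product, in order of position, of boundedly many elements
\[
[w_i]*_\eps\delta_\eps h_Y^{\pm1}*_\eps(-[w_i])=\pm\eps^j\Ad_{\gamma_w(i\eps)}Y+O(\eps^{j+1}).
\]
Here we used \eqref{eq:BCH} and Lemma~\ref{lem:euler}(a). Rounding the times costs $O(\eps^{j+1})$, and the product differs from the sum by $O(\eps^{2j})$. Hence $z=v+O(\eps^{j+1})$. Finally, the factors lie in $\g^j$, and their $V_j$-components $\pm\eps^jY$ cancel in pairs. So $z\in\g^{j+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:word2}}\label{sec:proofword}
Put $x:=\delta_\eps g$ and $\mu:=\tau_\eta(x)/2\le\frac12$. By \eqref{eq:coarse}, both $|g|_S$ and $d_0(g)$ are $O(1/\eps)$. So we may assume
\begin{equation}\label{eq:Lambda}
\mu\ge\Lambda\eps,
\end{equation}
where $\Lambda$ is a large constant. We will impose finitely many lower bounds on $\Lambda$, and the constants in the construction below do not depend on it.

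For the lower bound on $|g|_S$, let $w$ be a shortest word for $g$ and let $y:=\End(\gamma_w)$. Then $d_0(y)\le\eps|g|_S$, and $|x-y|\le C\eps$ by Lemma~\ref{lem:euler}(a). Proposition~\ref{prop:lip} gives $d_0(x)\le\eps|g|_S+C\eps/\mu$, that is,
\[
d_0(g)\le|g|_S+C/\mu .
\]

For the upper bound, define the \emph{error} of a word $w$ as
\[
e(w):=x*_\eps(-[w])\in\delta_\eps\Gamma .
\]
We claim that for $j=1,\dots,s+1$ there are a constant $b_j$ and a word $w$ with
\begin{equation}\label{eq:claim}
e(w)\in\g^j,\qquad |e(w)|\le b_j\eps^j,\qquad |w|\le d_0(g)+b_j/\mu .
\end{equation}
For $j=s+1$ the error vanishes. Then $w$ represents $g$, and the theorem follows. For $j=1$ the claim is Lemma~\ref{lem:euler}(b). Assume that it holds for some $j\le s$.

\emph{First step: removing the component in $V_j$.}
The element $\delta_{1/\eps}e(w)$ lies in $\Gamma\cap\g^j$, and its $V_j$-component has norm at most $b_j$. There are finitely many possible values of this component. So some $h$ in a fixed finite subset of $\Gamma\cap\g^j$ has the same component. Put a word for $h$ in front of $w$. The error becomes $e(w)*_\eps(-\delta_\eps h)$. Renaming the word, we have for some constant $a$
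\[
e(w)\in\g^{j+1},\qquad|e(w)|\le a\eps^j,\qquad|w|\le d_0(g)+a/\mu .
\]
If $j=s$ we are done, so let $j<s$.

\emph{Second step: reducing the size of the error.}
Let $c_1,C_1$ be given by Lemma~\ref{lem:insert} for $A:=1+\max_Kd_0$, and put $a':=a+C_1(2a/c_1+1)$. Call a word $w$ \emph{admissible} if
\[
e(w)\in\g^{j+1},\qquad|e(w)|\le a\eps^j,\qquad|w|\le d_0(g)+a'/\mu .
\]
For such a word, \eqref{eq:Lambda} gives $\ell(\gamma_w)\le\eps|w|\le d_0(x)+a'/\Lambda$, which is at most $A$ if $\Lambda\ge a'$. Then Lemma~\ref{lem:euler}(a) gives
\[
|\End(\gamma_w)-x|\le C\eps\le C\mu/\Lambda .
\]
For large $\Lambda$, the curve $\gamma_w$ is therefore an $\eta$-geodesic that ends within $\mu$ of $x$. By \eqref{eq:taueta}, every admissible word satisfies $\tau(\gamma_w)\ge\mu$.

Let $w$ be admissible and $e:=e(w)$. Let $v$ be the non-negative multiple of $e$ with norm $\min\{|e|,c_1\mu\eps^j\}$. Lemma~\ref{lem:insert} gives a word $w'$ with $e(w')=e*_\eps(-z)\in\g^{j+1}$. Since $|e||z|=O(\eps^{2j})$, formula \eqref{eq:BCH} gives a constant $b$ such that
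\[
|e(w')|\le\max\{|e|-c_1\mu\eps^j,\,0\}+b\eps^{j+1}.
\]
Take $\Lambda\ge2b/c_1$. If $|e|>c_1\mu\eps^j$, then $|e(w')|\le|e|-\frac12c_1\mu\eps^j$, and we repeat the operation with $w'$. Starting from the word of the first step, this case occurs at most $2a/(c_1\mu)$ times. By the choice of $a'$, all the words obtained in this way are admissible. Once $|e|\le c_1\mu\eps^j$, one more operation gives a word with $|e(w')|\le b\eps^{j+1}$ and $|w'|\le d_0(g)+a'/\mu$. This is \eqref{eq:claim} for $j+1$.
\qed

\subsection{Counting lattice points}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(ii)]
We may assume that $\Gamma$ is torsion-free. Choose $\eta$ with $1/\tau_{4\eta}\in L^1_\loc$, and put $\eps:=1/n$. Let $F$ be a bounded Borel set such that $N$ is the disjoint union of the sets $gF$, $g\in\Gamma$. The cells
\[
\delta_\eps(gF)=\delta_\eps g*_\eps\delta_\eps F
\]
form a partition of $\g$, and each has volume $\eps^Q\vol(F)$. Let $f_\eps$ be the function equal to $\eps|g|_S$ on the cell of $g$. Then
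\begin{equation}\label{eq:cells}
\vol\{f_\eps\le1\}=n^{-Q}\vol(F)\,\#B_S(n).
\end{equation}
By \eqref{eq:coarse}, the sets $\{f_\eps\le1\}$ and $\Ball$ lie in a compact set $K$ independent of $n$.

Let $y\in K$ belong to the cell of $g$, and put $x:=\delta_\eps g$. Then $|x-y|\le C\eps$, so $\tau_\eta(y)\le\tau_\eta(x)+C\eps$. Since $|g|_S$ and $d_0(g)$ are $O(1/\eps)$, Theorem~\ref{thm:word2} gives
\begin{equation}\label{eq:cellbound}
\tau_\eta(y)\,\bigl|\,|g|_S-d_0(g)\bigr|\le C .
\end{equation}
Together with Proposition~\ref{prop:lip}, this gives $\tau_\eta(y)|f_\eps(y)-d_0(y)|\le C\eps$.

If $y$ lies in exactly one of the sets $\{f_\eps\le1\}$ and $\Ball$, then $1$ lies between $f_\eps(y)$ and $d_0(y)$. So $\tau_\eta(y)|d_0(y)-1|\le C\eps$. By Lemma~\ref{lem:layer}, the symmetric difference of the two sets has volume $O(1/n)$. From \eqref{eq:cells} we get
\[
\#B_S(n)=\frac{\vol(\Ball)}{\vol(F)}\,n^Q+O(n^{Q-1}).
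\]
Finally, divide \eqref{eq:cellbound} by $\tau_\eta(y)$ and integrate over $\{f_\eps\le1\}$. This proves \eqref{eq:mean}.
\end{proof}

\section{Groups of parabolic type}\label{sec:parabolic}

In this section we prove Theorem~\ref{thm:parabolic}. If $G$ is abelian, then $\tau(\gamma)=1$ for every curve, so we assume that it is not. For the structure theory used below see \cite{Knapp} and \cite[Section~3.2]{CS}.

Let $\h$ be a complex semisimple Lie algebra with Killing form $\langle\cdot,\cdot\rangle$. Fix a Borel subalgebra $\fb=\ft\oplus\fn$, with Cartan subalgebra $\ft$ and set of positive roots $\Phi^+$. A set of simple roots defines a grading $\h=\bigoplus_{j\in\Z}\h_j$, in which these roots have degree $1$ and the other simple roots have degree $0$. The nilradical of any parabolic subalgebra is isomorphic to $\h_{<0}$ for such a grading, and $\h_{<0}$ is generated by $\h_{-1}$. An isomorphism of stratified Lie algebras induces a graded one, by passing to the quotients of the lower central series. So we may assume
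\[
\g\otimes\C=\h_{<0},\qquad V_j\otimes\C=\h_{-j}.
\]

Let $H$ be the simply connected complex group with Lie algebra $\h$. Let $B\subset P$ be the subgroups with Lie algebras $\fb\subset\h_{\ge0}$. We view $G$ and $\g\otimes\C$ inside $H$ through the exponential map. Put
\[
\fu:=\h_{\ge2}\subset[\fn,\fn].
\]
This subspace is non-zero and $P$-invariant. Fix a Hermitian norm on $\h$ and define, for $h\in H$,
\[
\alpha(h):=\min\{\dist(\Ad_h\xi,\fu):\xi\in\fu,\ |\xi|=1\}.
\]
It is the smallest singular value of the map $\fu\to\h/\fu$ induced by $\Ad_h$. In particular $\alpha$ is locally Lipschitz and semialgebraic.

\subsection{The end-point controls the minimal stretching}
The next lemma is a quantitative version of the contact-field argument of \cite{LMOPV}.

\begin{Lem}\label{lem:contact}
If $\gamma$ is a horizontal curve with $\ell(\gamma)\le A$, then $\alpha(\End(\gamma))\le C\tau(\gamma)$. Consequently, for every $\eta>0$ we have $\alpha\le C\tau_\eta$ on each compact subset of $G$.
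\end{Lem}
\begin{proof}
Let $\gamma:[0,T]\to G$ have control $u$ and end-point $x$. Let $\lambda$ realize the minimum in Definition~\ref{def:tau}, and extend it $\C$-linearly. The Killing form puts $\h_j$ and $\h_{-j}$ in duality, so we can define $\xi(t)\in\h_{>0}$ by
\[
\langle\xi(t),Y\rangle=\lambda(\Ad_{\gamma(t)}Y)\qquad\text{for }Y\in\h_{<0}.
\]
Then $|\xi(t)|\ge c$, while the component $\xi_1(t)\in\h_1$ satisfies $|\xi_1(t)|\le C\tau(\gamma)$.

Differentiating, we find $\langle\xi',Y\rangle=\langle\xi,[u,Y]\rangle=-\langle[u,\xi],Y\rangle$. So $\xi'+[u,\xi]\in\h_{\geq0}$ has no component of positive degree. Its component of degree $0$ is $[u,\xi_1]$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\Ad_{\gamma(t)}\xi(t)=\Ad_{\gamma(t)}[u(t),\xi_1(t)],
\]
and $|\Ad_x\xi(T)-\xi(0)|\le C\tau(\gamma)$. The vector $\zeta:=\xi(T)-\xi_1(T)$ belongs to $\fu$ and satisfies
\[
\alpha(x)|\zeta|\le\dist(\Ad_x\zeta,\fu)\le C\tau(\gamma),\qquad c\le|\zeta|+C\tau(\gamma).
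\]
Since $\alpha(x)$ is bounded, the first assertion follows.

Because $\tau_\eta\le1$, the infimum in \eqref{eq:taueta} can be restricted to curves that end within distance $2$ of $x$. For $x$ in a compact set these curves have bounded length. Since $\alpha$ is locally Lipschitz, the second assertion follows.
\end{proof}

\subsection{The poles of the \texorpdfstring{$r$}{r}-matrix}
Let $W$ be the Weyl group and $w_0$ its longest element. We use the same letter for an element of $W$ and for a representative in $H$. The Bruhat cell $BwB$ has codimension $\#\Psi_w$, where
\[
\Psi_w:=\Phi^+\cap w\Phi^+ .
\]
Let $\Omega:=Bw_0B$ be the open cell, and let $\rho$ be half the sum of the positive roots. Let $U\subset H$ be a maximal compact subgroup that contains the compact part of the torus $\exp\ft$. Give the irreducible representation $E_\rho$ of highest weight $\rho$ a $U$-invariant Hermitian product $(\cdot,\cdot)$. Let $v_+$ and $v_-$ be unit vectors of weights $\rho$ and $-\rho$, and put
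\[
\Delta(h):=(hv_+,v_-).
\]
This is a regular function on $H$. Viewing $\rho$ as a character of $B$, we have $\Delta(bhb')=\rho(b)^{-1}\rho(b')\Delta(h)$. Since $w\rho=-\rho$ only for $w=w_0$, it follows that $\Omega=\{\Delta\ne0\}$.

\begin{Prop}\label{prop:loj}
For every compact set $K\subset H$ there are $c>0$ and $\theta\in(0,1)$ such that $\alpha\ge c|\Delta|^{1-\theta}$ on $K$.
\end{Prop}

The proof needs two lemmas. For $h\in\Omega$ the Borel subalgebras $\fb$ and $\Ad_h\fb$ are opposite, so
\[
\h=\fn\oplus(\fb\cap\Ad_h\fb)\oplus\Ad_h\fn .
\]
Let $r(h)$ be the endomorphism of $\h$ equal to $1$, $0$ and $-1$ on the three summands. This is the standard classical $r$-matrix of the pair of Borel subalgebras. It is skew for the Killing form and holomorphic in $h\in\Omega$. Put $R:=\Delta\,r$. Then
\begin{equation}\label{eq:equiv}
R(bhb')=\rho(b)^{-1}\rho(b')\Ad_bR(h)\Ad_b^{-1}\qquad\text{for }b,b'\in B.
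\end{equation}

\begin{Lem}\label{lem:extend}
The map $R$ extends holomorphically to $H$.
\end{Lem}
\begin{proof}
By the Riemann extension theorems, it is enough to show that $R$ is locally bounded near the cells of codimension one. These are the cells $BwB$ with $w=s_\beta w_0$, where $s_\beta$ is the reflection in a simple root $\beta$.

Let $(e,k,f)$ be an $\mathfrak{sl}_2$-triple for $\beta$, with $[e,f]=k$. Let $\fm^\pm$ be the sum of the root spaces for the roots in $\pm(\Phi^+\setminus\{\beta\})$. Both spaces are invariant under the triple. Consider the curve $h(z):=\exp(zf)w$, which lies in $\Omega$ for $z\in\C\setminus\{0\}$. Since $\Ad_w\fn=\C e\oplus\fm^-$, we have for $z\ne0$
\begin{align*}
\Ad_{h(z)}\fn&=\C(e-zk-z^2f)\oplus\fm^-,\\
\fb\cap\Ad_{h(z)}\fb&=\C(e-\tfrac z2k)\oplus\ker\beta ,
\end{align*}
where $\ker\beta\subset\ft$. Hence $r=r(h(z))$ equals $\pm1$ on $\fm^\pm$, vanishes on $\ker\beta$, and satisfies
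\[
r(e)=e,\qquad r(k)=\frac2z\,e,\qquad r(f)=-f-\frac1z\,k .
\]
As $\Delta(h(z))=O(z)$, the map $R(h(z))$ is bounded near $z=0$.

The map $(b,z,b')\mapsto bh(z)b'$ is a submersion along $z=0$, because $\fb+\C f+\Ad_w\fb=\h$. By \eqref{eq:equiv}, $R$ is bounded near each point of $BwB$.
\end{proof}

\begin{Lem}\label{lem:dichotomy}
Let $h\in BwB$.
\begin{enumerate}
\item[(a)] If $\#\Psi_w\le2$, then $\alpha(h)>0$.
\item[(b)] If $\#\Psi_w\ge3$, then $R(h)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Both conclusions are invariant under left and right multiplication by $B$, so we take $h=w$.

(a) The space $[\fn,\fn]$ is spanned by the root spaces of the positive roots that are not simple. To prove $\fu\cap\Ad_w\fu=0$, it therefore suffices to show that each root in $\Psi_w$ is simple or is the image under $w$ of a simple root. The element $w':=ww_0$ has length $\#\Psi_w$, and $\Psi_w=\Phi^+\cap w'(-\Phi^+)$. If $w'=1$, this set is empty. If $w'=s_\beta$, it is $\{\beta\}$. If $w'=s_\beta s_{\beta'}$ has length two, it is $\{\beta,s_\beta\beta'\}$. In the last case $s_\beta\beta'=w(-w_0\beta')$, and $-w_0\beta'$ is simple.

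(b) On $\Omega$, the image of $R+\Delta\,\mathrm{Id}$ lies in $\fb$, and the image of $R-\Delta\,\mathrm{Id}$ lies in $\Ad_h\fb$. By continuity the same holds on $H$. Since $\Delta(w)=0$, the image of $R(w)$ lies in $\fb\cap\Ad_w\fb$, which is the sum of $\ft$ and of the root spaces for $\Psi_w$. As $R(w)$ is skew, the Killing form identifies it with an element of
\[
\textstyle\bigwedge^2(\fb\cap\Ad_w\fb).
\]
Every weight of this space is a sum of at most two distinct elements of $\Psi_w$.

On the other hand, apply \eqref{eq:equiv} with $b=t\in\exp\ft$ and $b'=w^{-1}t^{-1}w$. It shows that $R(w)$, if non-zero, is a weight vector of weight
\[
\rho+w\rho=\sum_{\beta\in\Psi_w}\beta .
\]
When $\#\Psi_w\ge3$, this differs from each available weight by a non-empty sum of positive roots. Hence $R(w)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loj}]
Let $h\in\Omega$. Choose $\xi,\xi'\in\fu$ with $|\xi|=1$ and $|\Ad_h\xi-\xi'|=\alpha(h)$. Since $\fu\subset\fn$,
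\[
2\Ad_h\xi=(\mathrm{Id}-r(h))(\Ad_h\xi-\xi').
\]
In particular $\alpha(h)>0$. Multiplying by $\Delta(h)$ we get, uniformly on compact subsets of $H$,
\begin{equation}\label{eq:ratio}
\frac{|\Delta(h)|}{\alpha(h)}\le C\bigl(|\Delta(h)|+\|R(h)\|\bigr).
\end{equation}

Define $\varphi:=|\Delta|/\alpha$ on $\Omega$ and $\varphi:=0$ on $H\setminus\Omega$. This function is continuous at every $h_0\notin\Omega$. Indeed, by Lemma~\ref{lem:dichotomy}, either $\alpha(h_0)>0$, and continuity is clear, or $R(h_0)=0$, and it follows from \eqref{eq:ratio}. Thus $\varphi$ is a continuous semialgebraic function that vanishes on the zero set of $\Delta$. Enlarge $K$ to a compact semialgebraic set. The {\L}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR} gives $\varphi\le C|\Delta|^\theta$ on $K$ for some $\theta\in(0,1)$, which is the claim.
\end{proof}

\subsection{Integrability}
The next lemma is a case of the convergence of the Gindikin--Karpelevich integral. We include a short proof, which also shows why we needed $\theta>0$ in Proposition~\ref{prop:loj}.

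\begin{Lem}\label{lem:GK}
If $0<q<1$, then $|\Delta|^{-2q}\in L^1_\loc(H)$.
\end{Lem}
\begin{proof}
Let $\nu:=\#\Phi^+$. For every integer $m\ge0$, the function $\Delta^m$ is the matrix coefficient of the unit vectors $v_\pm^{\otimes m}$ of $E_{m\rho}\subset E_\rho^{\otimes m}$. By Schur orthogonality and Weyl's dimension formula, for the Haar probability measure on $U$,
\[
\int_U|\Delta|^{2m}=\frac1{\dim E_{m\rho}}=\frac1{(m+1)^\nu}.
\]
These are the moments of a product of $\nu$ independent uniform variables on $[0,1]$. A distribution on $[0,1]$ is determined by its moments. So $\int_U|\Delta|^{-2q}=(1-q)^{-\nu}<\infty$. The lemma follows from the Iwasawa decomposition and from $\Delta(hb)=\rho(b)\Delta(h)$.
\end{proof}

To return to the real group we use the standard comparison of real and complex integrability by resolution of singularities.

\begin{Lem}\label{lem:real}
Let $M(z)$ be a matrix of complex polynomials in $z\in\C^D$, and put $\varsigma(z):=\min_{|\xi|=1}|M(z)\xi|$. If $\varsigma^{-2}\in L^1_\loc(\C^D)$, then $\varsigma^{-1}\in L^1_\loc(\R^D)$.
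\end{Lem}
\begin{proof}
Write $M=M_1+iM_2$, where $M_1$ and $M_2$ have real coefficients. The matrix
$\left(\begin{smallmatrix}M_1&-M_2\\M_2&M_1\end{smallmatrix}\right)$
at $z$ is unitarily equivalent to $M(z)\oplus\overline{M(\bar z)}$. Replacing $M$ by it replaces $\varsigma(z)$ by $\min\{\varsigma(z),\varsigma(\bar z)\}$. This changes neither the hypothesis nor the conclusion. So we may assume that $M$ has real coefficients.

Let $k$ be the number of columns. Let $I$ and $J$ be the ideals of minors of orders $k$ and $k-1$. By the hypothesis, both are non-zero. Where $M$ has rank $k$, we have $\varsigma=\|\bigwedge^kM\|/\|\bigwedge^{k-1}M\|$. By Hironaka's principalization theorem over $\R$, see \cite[Chapter~3]{Kollar}, there is a proper birational morphism $\psi$ from a smooth real variety to affine $D$-space that makes $I$, $J$ and the Jacobian of $\psi$ locally monomial. Thus, near each real point, there are coordinates $y$ defined over $\R$ in which, up to bounded positive factors,
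\[
\varsigma\circ\psi=\prod_i|y_i|^{a_i},\qquad|\det\mathrm d\psi|=\prod_i|y_i|^{b_i}
\]
off the coordinate hyperplanes, for real and for complex $y$. Integrability of $\varsigma^{-2}$ over $\C$ forces $2b_i-2a_i>-2$ for all $i$. This is also the condition for $\prod|y_i|^{b_i-a_i}$ to be locally integrable over $\R$. Since $\psi$ is proper, the lemma follows by a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
By Proposition~\ref{prop:loj} and Lemma~\ref{lem:GK}, we have $\alpha^{-2}\in L^1_\loc(H)$. The map $(z,p)\mapsto\exp(z)p$ is an open holomorphic embedding of $\h_{<0}\times P$ in $H$. Since $P$ preserves $\fu$, we have $\alpha(hp)\le\|\Ad_p\|\,\alpha(h)$ for $p\in P$. By Fubini's theorem, $z\mapsto\alpha(\exp z)^{-2}$ is locally integrable on $\h_{<0}=\g\otimes\C$.

The map $\fu\to\h/\fu$ induced by $\Ad_{\exp z}$ is polynomial in $z$. So Lemma~\ref{lem:real} gives $1/\alpha\in L^1_\loc(G)$. By Lemma~\ref{lem:contact}, $1/\tau_\eta\in L^1_\loc(G)$ for every $\eta>0$.
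\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Unitriangular groups and their relatives}
The group $\UT_m(\Z)$ has step $m-1$ and $Q=(m^3-m)/6$. It corresponds to a Borel subalgebra of $\mathfrak{sl}_m$. Theorem~\ref{thm:growth} applies in the same way to block unitriangular groups and to maximal unipotent subgroups of Chevalley groups, over the ring of integers of any number field.

Other groups of parabolic type are the Engel group, which comes from $\mathfrak{sp}_4$, the free Carnot group of rank two and step three, which comes from $G_2$, and the free Carnot groups of step two, which come from $\mathfrak{so}_{2r+1}$. The class is closed under direct products. Since the hypothesis of Theorem~\ref{thm:growth} concerns only the asymptotic cone, the Malcev completion of $\Gamma$ does not need to be stratified.

\subsection{A group whose sphere has a cusp}
The product of the discrete Heisenberg group with $\Z$ has an asymptotic cone of parabolic type. It has two word metrics with the same limit distance whose difference is of order $\sqrt n$ at some elements of length $n$, see \cite{Breuillard,BLD}. This is the counterexample to the Burago--Margulis conjecture, and it shows that the average in \eqref{eq:mean} cannot be replaced by a supremum.

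By \eqref{eq:mean}, the conjecture remains true on average. In a torsion-free nilpotent group with cone of parabolic type, two word metrics with the same limit distance have bounded mean difference on balls.

\subsection{The nilpotent groups \texorpdfstring{$\Z^r\rtimes\Z$}{Z\^{}r x Z}}
The integral Sard property is not restricted to groups of parabolic type.

\begin{Prop}
Every sub-Finsler Carnot group whose Lie algebra has an abelian ideal of codimension one has the integral Sard property. Consequently, \eqref{eq:growth} holds for every finite symmetric generating set of every nilpotent group $\Z^r\rtimes\Z$.
\end{Prop}
\begin{proof}
We may assume $s\ge2$. The ideal contains $\g^2$, so it is $V'\oplus\g^2$ with $V_1=\R X\oplus V'$. Moreover $V_{j+1}=\ad_X^jV'$ for $j\ge1$. For $x\in G$, let $a(x)$ be its coordinate along $X$ and $x_s$ its component in $V_s$.

Let $\gamma$ be a horizontal curve of bounded length with end-point $x$, and put $m:=\max|a\circ\gamma|$. For $Y\in V'$ we have $\Ad_{\gamma(t)}Y=e^{a(\gamma(t))\ad_X}Y$. Let $\lambda$ realize $\tau(\gamma)$. The polynomial $b\mapsto\lambda(e^{b\ad_X}Y)$ is bounded by $\tau(\gamma)|Y|$ on $[0,m]$ or on $[-m,0]$. Hence $m^j|\lambda(\ad_X^jY)|\le C\tau(\gamma)|Y|$ for $0\le j<s$. Also $|\lambda(X)|\le C\tau(\gamma)$. Since $|\lambda|=1$, we get $\tau(\gamma)\ge cm^{s-1}$.

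If $u'$ is the component of the control in $V'$, then
\[
x=\Bigl(\int e^{a(\gamma(t))\ad_X}u'(t)\dd t\Bigr)\cdot\bigl(a(x)X\bigr).
\]
Thus $|a(x)|\le m$ and $|x_s|\le Cm^{s-1}$. As in Lemma~\ref{lem:contact}, it follows that $\tau_\eta(x)\ge c(|a(x)|^{s-1}+|x_s|)$ on compact sets. The reciprocal of the right-hand side is locally integrable.

The Lie algebra of the asymptotic cone of a nilpotent group $\Z^r\rtimes\Z$ has an abelian ideal of codimension one. So the last assertion follows from Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
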